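# Extinction and coexistence in the spatial Lotka–Volterra model without carrying capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lotka–Volterra particle system on $\mathbb Z^d$ with no bound on the number of particles per site. Prey split at rate $\sigma$, predators die at rate $\mu$, and a predator turns each prey at its site into a predator at rate $\lambda$. Simulations have suggested that the two species can always coexist. We prove that this is false in every dimension and for all $\sigma,\mu,\lambda$. If the prey perform a sufficiently slow simple random walk, then the predators die out almost surely from every finite state, and the empty state is the only stationary distribution with bounded densities. The same holds for prey jumps with steep exponential tails. For such jumps and $d\ge2$, we also prove coexistence when the predators are sufficiently slow. The model therefore has both phases.

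## 1. Introduction

The Lotka–Volterra model is the standard description of a predator and its prey. Its rate equations have periodic orbits, but in a finite well-mixed population noise eventually removes the predators. Since Huffaker's experiments [6], space has been regarded as a remedy, because prey can found new colonies while old ones are being eaten. When each site holds a bounded number of particles, simulations show a transition between coexistence and predator extinction [3, 11]. Coexistence has been proved for models of this kind with fast stirring [4] and for related host–pathogen systems [8]. Predator–prey dynamics on trees are analyzed in [1, 7]. In this paper we consider the original model, which has no carrying capacity.

More precisely, prey form a branching random walk, predators form random walks with exponential lifetimes, and every consumed prey becomes a predator. Washenberger, Mobilia and Täuber [14] simulated this system in dimensions one and two. They found no sign of a phase transition and concluded that it "seems to always allow species coexistence". The observation is repeated in [12], where the model is formulated with a separate diffusivity for each species. We ask whether it holds for all parameters. We know of no rigorous result on the long-time behavior of this system.

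There is a simple reason to expect a positive answer. Where predators are rare, prey grow without bound, so they eventually reach any density that the predators need. Where prey are rare, predators starve, and the remaining prey recover. Each species thus appears able to invade when it is rare.

Our main result, Theorem 3.1, shows that the answer is negative. Whatever the dimension, the reaction rates and the predator jump rate, coexistence is impossible when the prey are slow enough. The reason is that unlimited growth also permits unlimited overexploitation. A colony of $n$ slow prey turns into a cloud of predators of radius proportional to $\log n$, which covers nearly all emigrants of that colony. Conversely, if $d\ge2$ and prey jumps have exponential tails, then slow predators can coexist with the prey.

The method comes from Głuchowski and Menz [5], who found the survival threshold for branching Brownian motion feeding on recycled resource. They convert consumed resource into births without tracking who consumes it, and they iterate a growth step for dense colonies with summable failure probabilities. An entrance step starts the iteration. We run this scheme for the predators, and it proves their extinction: a burst of $n$ predator births leads to a burst of $n^2$, until the predators cover the whole range of the prey. The new difficulty is that the resource is alive, so we must show that the next, larger colony exists. Proposition 4.3, the main technical step, provides it. The coexistence proof is a contour argument with infinite-range dependence, in the spirit of Maillard and Penington [9].

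Several questions remain. The simulations in [14] use equal jump rates, which our extinction theorem does not cover, so we refute the general statement and not those data. Our coexistence proof needs unbounded prey jumps, and coexistence for nearest-neighbor prey is still open. We do not prove that a single threshold separates the two phases.

## 2. The model

A state is a pair $(\eta,\xi)$ of functions $\mathbb Z^d\to\mathbb N_0$, counting prey and predators. Write $|x|$ for the $\ell^1$ norm and $B(x,R)$ for the closed ball. Fix $\sigma,\mu,\lambda,\nu,D>0$ and $\gamma\in(0,\infty]$.

**Motion.** Predators perform simple random walks with total jump rate $\nu$. A prey jumps by $x\ne0$ at rate
$$j(x)=\frac{D\,e^{-\gamma|x|}}{\sum_{w\ne0}e^{-\gamma|w|}}.$$
The value $\gamma=\infty$ stands for simple random walk with rate $D$, which is the model of [12].

**Births.** Each prey adds a new prey to its site at rate $\sigma$.

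**Predation.** Each prey at $x$ is eaten at rate $\lambda\xi(x)$ and replaced by a newborn predator at $x$.

**Deaths.** Each predator dies at rate $\mu$.

By rescaling time we assume from now on that $\sigma=1$. Let $Y(x,I)$ be the number of prey eaten at $x$ during the time interval $I$. This is also the number of predators born there.

We use a labeled construction. Each initial prey is the root of a branching random walk with birth rate $1$, jump rates $j$ and no deaths. Its members are the *potential prey*. The *line* of a potential prey is the path traced by its ancestors and then by itself. Its *descendants* after time $\tau$ are itself, its children born after $\tau$, and their progeny.

Each potential prey carries a unit Poisson process of *marks* $(t,v)\in[0,\infty)^2$, and we call $v$ the level of the mark. The initial prey are living, and so is any child of a living prey. A living prey at $x$ is eaten at its first mark with $v\le\lambda\xi_{t-}(x)$. A newborn predator takes the next unused *life* from an i.i.d. stack at its site. A life is a random walk killed at rate $\mu$. The filtration $(\mathcal F_t)$ reveals these data as time passes.

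For finite initial states these rules define a unique nonexplosive process. For infinite states, a *solution* is any adapted process with finite occupation numbers that obeys the rules. Our statements hold for every solution, so uniqueness plays no role. A *stationary distribution* is the law of $(\eta_0,\xi_0)$ for a solution whose marginals do not depend on time.

## 3. Main result

We say that the species *coexist* if both are present at all times. From a finite state this happens exactly when the predators survive, since without prey they die out. The rate equations
$$\dot a=a-\lambda ab,\qquad \dot b=\lambda ab-\mu b$$
have a positive equilibrium for all parameters and predict no transition. The particle system behaves differently.

**Theorem 3.1.** *Fix $d\ge1$ and $\lambda,\mu>0$.*

*(i) For every $\nu>0$ there are $\gamma_*<\infty$ and $D_*>0$ such that the following hold whenever $\gamma\in[\gamma_*,\infty]$ and $D\le D_*$.*

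- *(a) From every finite initial state, the predators die out almost surely.*
- *(b) Every solution with $\sup_{t,x}\mathbb E\eta_t(x)<\infty$ satisfies $\sup_x\mathbb P(\eta_t(x)>0)\le e^{-ct}$ for some $c>0$ and all large $t$. In particular, the empty state is the only stationary distribution with $\sup_x\mathbb E[\eta(x)+\xi(x)]<\infty$.*

*(ii) Suppose $d\ge2$, $\gamma<\infty$ and $D<1$. There is $\nu_*>0$ such that, for $\nu\le\nu_*$, coexistence has positive probability from every finite state containing both species.*

Part (i) includes the nearest-neighbor model. To see both phases in one model, let $d\ge2$, apply (i) with $\nu=1$, and fix $\gamma=\gamma_*$ and $D<\min\{D_*,1\}$. Coexistence is then impossible at $\nu=1$ and possible for small $\nu$.

## 4. Extinction for slow prey

The proof has four steps. First, a colony that fails to grow has produced many predators, and these fill a ball of logarithmic radius. Second, a family of prey cannot persist without building a large colony. Third, these facts make bursts of predators grow. Finally, surviving predators eventually start such a sequence of bursts, which destroys their food.

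Throughout this section we assume
$$\gamma\ge\Gamma,\qquad \sum_x j(x)e^{\Gamma|x|}\le1, \tag{4.1}$$
where $\Gamma\ge3$ will be fixed in (4.5). This holds when $\gamma\ge\Gamma+1$ and $D$ is small, and it implies $D\le e^{-\Gamma}<1/10$. The constants $c_1,\rho,M,\kappa$ below do not depend on $D$, $\gamma$ or $\Gamma$.

Consider a prey alive at a stopping time $\tau$, and let $u\ge1$. Given $\mathcal F_\tau$, its number of potential descendants at time $\tau+u$ is geometric with mean $e^u$. The many-to-one formula and (4.1) give
$$\mathbb E\,\#\{\text{those whose line has jumps of total length}\ge R\text{ in }[\tau,\tau+u]\}\le e^{2u-\Gamma R}, \tag{4.2}$$
$$\mathbb E\,\#\{\text{those whose line has no mark of level}\le\lambda h\text{ in }[\tau+u-1,\tau+u]\}= e^{u-\lambda h}. \tag{4.3}$$
A living prey whose line spent that last unit of time at sites with at least $h$ predators is counted in (4.3).

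### 4.1 Consumption implies a cloud of predators

Let $\mathsf P$ be a set of prey at one site at time $\tau$. Its *clan* consists of the living descendants of $\mathsf P$ whose lines have not jumped since $\tau$.

**Lemma 4.1.** *There is $c_1\in(0,1]$ with the following property. Let $\tau$ be a finite stopping time, and let $\mathsf P$ be an $\mathcal F_\tau$-measurable set of $n$ prey at a site $x$. Each of the following events has conditional probability at most $e^{-c_1n}$:*

- *(a) $Y(x,(\tau,\tau+1])<c_1n$, and the clan has fewer than $2n$ members at time $\tau+1$;*
- *(b) $Y(x,(\tau,\tau+1])<c_1n$, and predators occupy $x$ throughout $[\tau,\tau+1]$.*

*Proof.* For $p\in\mathsf P$, let $Z_p$ count the potential descendants of $p$ at time $\tau+1$ whose lines have not jumped. These variables are i.i.d. and dominate the corresponding variable for $D=1/10$, which has mean $e^{0.9}>2.4$. Hence $\mathbb E\min\{Z_p,K\}\ge2.4$ for an absolute constant $K$. By Hoeffding's inequality, $\sum_p\min\{Z_p,K\}\ge2.2n$ except with probability $e^{-0.08n/K^2}$. If fewer than $0.2n/K$ prey are eaten at $x$, then at most that many summands are affected, and the clan has at least $2n$ members. This proves (a).

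Each $p\in\mathsf P$, independently and with probability at least $e^{-1}(1-e^{-\lambda})$, makes no jump and has a mark of level at most $\lambda$ in the interval. If predators occupy $x$ throughout, every such prey is eaten there. A Chernoff bound gives (b). ∎

Next we see how far the newborn predators spread. For $r\ge2$ and $|z|\le r$, a predator has displacement $z$ at age $r-1$ with probability at least $e^{-(\nu+\mu) r}\min\{1,\nu/4d\}^r$. It then stays there alive until age $2r$ with probability $e^{-(\nu+\mu)(r+1)}$. Hence there is $\rho\in(0,1]$ such that, with $r=r(n):=\rho\log n\ge2$,
$$\mathbb P(\text{a life is at }z\text{ at all ages in }[r-1,2r])\ge n^{-1/4},\qquad |z|\le r. \tag{4.4}$$

**Lemma 4.2.** *Let $n$ be large, let $\tau$ be a finite stopping time, and let $x$ be $\mathcal F_\tau$-measurable. Outside an event of conditional probability $e^{-\sqrt n}$, the bound $Y(x,(\tau,\tau+1])\ge n$ implies*
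$$\xi_t(z)\ge\sqrt n\qquad\text{for all }z\in B(x,r),\ t\in[\tau+r,\tau+2r].$$

*Proof.* Consider the next $\lceil n\rceil$ lives in the stack at $x$. By (4.4) and a Chernoff bound, for each $z$ at least $\sqrt n$ of them are at $z$ at all ages in $[r-1,2r]$, except with probability $e^{-n^{3/4}/8}$. If they begin in $(\tau,\tau+1]$, they occupy $z$ throughout $[\tau+r,\tau+2r]$. Sum over $z$. ∎

### 4.2 Persistent prey build large colonies

The next proposition rules out a balance in which predators keep all colonies small while the prey keep escaping. It holds whatever the other particles do.

**Proposition 4.3.** *There are $M\in\mathbb N$ and $\kappa\in(0,1/12]$ such that the following holds if $\Gamma\ge\max\{10/\rho,\log(4M/\kappa)\}$. Let $p$ be a prey alive at a stopping time $\tau$, and let $u$ be large. Given $\mathcal F_\tau$, the probability that $p$ has a living descendant at time $\tau+u$, but that no site holds $e^{u/12}$ of its living descendants at any time in $[\tau,\tau+u]$, is at most $6e^{-\kappa u/4}$.*

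*Proof.* We organize the family of $p$ into generations of *founders*, starting with $p$ at time $\tau$. Each founder runs a *cycle*, in which the founders of the next generation are declared. We describe one cycle. Time is measured from its start, all bounds are conditional on the past at that moment, and $x$ is the founder's site.

*First phase.* This phase lasts until the time $\tau_1$ at which the founder's clan has $0$ or $M$ members. Every prey that leaves the clan by a jump before $\tau_1$ becomes a founder when it jumps. If the clan is empty at $\tau_1$, the cycle ends.

*Second phase.* Otherwise, let $k\ge1$ be the first integer such that the clan has fewer than $2^kM$ members at time $\tau_1+k$. Set
$$n_k=c_12^{k-1}M,\qquad u_k=k+r(n_k)\le2k+\log M.$$
The cycle ends at time $\tau_1+u_k$. All living descendants of the $M$ prey in the clan at time $\tau_1$ then become founders. If there is no such $k$, the cycle never ends.

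Give a founder declared at time $s$ the weight $e^{\kappa s}$. We claim that one cycle produces expected total weight at most $1/2$.

We begin with the second phase, given $\mathcal F_{\tau_1}$. Fix $k$, and let $\mathcal B_k$ be the event that this index is selected but $B(x,r(n_k))$ does not hold $\sqrt{n_k}$ predators per site throughout $[\tau_1+u_k-1,\tau_1+u_k]$. If $k$ is selected, the clan has at least $2^{k-1}M$ members at time $\tau_1+k-1$. Lemmas 4.1(a) and 4.2, applied at that time, give $\mathbb P(\mathcal B_k)\le2e^{-\sqrt{n_k}}$ for large $M$.

Off $\mathcal B_k$, the line of a new founder has either left the ball or avoided all marks of level at most $\lambda\sqrt{n_k}$ in the last unit of time. On $\mathcal B_k$ we count all potential descendants, whose number has second moment at most $2M^2e^{2u_k}$. By (4.2), (4.3) and Cauchy–Schwarz, and since $\kappa\le1$, the expected weight is at most
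$$\sum_{k\ge1}Me^{3u_k}\Big(n_k^{-\Gamma\rho}+e^{-\lambda\sqrt{n_k}}+2e^{-\sqrt{n_k}/2}\Big)e^{\kappa\tau_1}.$$
Here $Me^{3u_k}\le(2^kM)^9=(2n_k/c_1)^9$ and $\Gamma\rho\ge10$. We can therefore fix $M$ so that this is at most $e^{\kappa\tau_1}/8$.

Next we bound $\tau_1$. From any time in the first phase, with probability at least $p_1(M)>0$, one clan member has $M$ potential descendants within one unit of time, without any jump. Then either the phase ends or a clan member is eaten. In the latter case a predator is born at $x$. With conditional probability at least $e^{-\mu-\nu-M}(1-e^{-\lambda})^M$, during the next unit of time this predator stays at $x$, no clan member gives birth, and each has a mark of level at most $\lambda$. The clan is then empty. Thus $\tau_1$ has a uniform exponential tail, and we fix $\kappa\le1/12$ with $\mathbb Ee^{\kappa\tau_1}\le2$.

The second phase now contributes at most $1/4$. The first contributes at most
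$$DM\,\mathbb E\int_0^{\tau_1}e^{\kappa s}\,ds\le\frac{DM}{\kappa}\le\frac14.$$
This proves the claim. Summing over generations, the times $s_f$ at which founders are declared satisfy $\mathbb E\sum_fe^{\kappa(s_f-\tau)}\le2$.

In particular, there are finitely many founders, and at most $2$ in expectation. Except with probability $2e^{-\kappa u/2}+4e^{-\kappa u/4}$, all are declared by time $\tau+u/2$ and all first phases last at most $u/4$. Assume this, and suppose that $p$ has a living descendant at time $\tau+u$. The last founder on its line has a cycle that is still running, so its second phase has lasted at least $u/4$.

Put $k_0=\lfloor(u/4-\log M)/2\rfloor$. Since $u_k\le u/4$ for $k\le k_0$, none of these indices was selected. The clan therefore reached $2^{k_0}M\ge e^{u/12}$ members before time $\tau+u$. ∎

We now fix
$$\Lambda=\frac{4(d+9)}{\kappa},\qquad \Gamma=\max\Big\{\frac{112\Lambda}{\rho},\ \log\frac{4M}{\kappa}\Big\}. \tag{4.5}$$
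Given a site $y$, a large integer $n$ and a time $t\ge\Lambda\log n$, set
$$u=\Lambda\log n,\qquad R=\lfloor r(n)/2\rfloor,\qquad Q=B(y,2R).$$
Let $\zeta=\zeta(y,t,n)$ be the first time $s\ge t-u$ at which some $z\in Q$ satisfies
$$\eta_s(z)\ge n^3\qquad\text{or}\qquad Y(z,(t-u,s])\ge n^3.$$
Let $z(y,t,n)$ be this site, with ties broken in a fixed order. The next lemma says that prey are found only near such sites.

**Lemma 4.4.** *For every solution and all large $n$,*
$$\mathbb P\big(\eta_s(y)>0\text{ for some }s\in[t,t+1]\text{ with }s<\zeta\big)\le n^{-d-5}.$$

*Proof.* We may assume $\zeta>t-u$. Consider the period from $t-u$ to $\zeta\wedge(t+1)$. The number of prey jumping into a site of $Q$ is at most its final number of prey, plus the number eaten there, plus the number jumping out. The first two terms are at most $n^3$, and jumps out occur at rate at most $n^3$. Hence the expected number of arrivals at each site of $Q$ is at most $n^3(u+3)$.

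Call a prey an *entrant* when it is in $Q$ at time $t-u$ or jumps to a site of $Q$ during this period. Let $Q'=B(y,R)$. We exclude three events.

1. After entering, some entrant has a potential descendant whose line travels distance at least $R$ by time $t+1$. By (4.2), this has probability at most $|Q|n^3(u+4)e^{2u+2-\Gamma R}$.

2. During the period, a prey jumps from outside $Q$ into $Q'$. This is impossible if $\gamma=\infty$. Otherwise, let $x\notin Q$ and $w\in Q'$. The point $w'$ at distance $R$ from $w$ on a geodesic to $x$ lies in $Q$, and $j(w-x)=e^{-\gamma R}j(w'-x)$. Comparing rates with those of arrivals in $Q$ bounds the probability by $|Q|^2n^3(u+3)e^{-\Gamma R}$.

3. Some prey in $Q'$ at time $t-u$ has a living descendant at time $t$, but no site has held $n^3$ of its living descendants in between. Since $e^{u/12}\ge n^3$, Proposition 4.3 bounds the probability by $6|Q|n^{3-\kappa\Lambda/4}$.

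By (4.5), these bounds add up to at most $n^{-d-5}$ for large $n$.

Suppose that none of the three events occurs and that a prey is at $y$ at a time $s\in[t,t+1]$ with $s<\zeta$. By item 1, its line avoids $Q\setminus Q'$ during $[t-u,s]$. By item 2, it therefore stays in $Q'$. By item 3, the descendants of its ancestor at time $t-u$ numbered $n^3$ at some site by time $t$. By item 1, that site lies in $Q$. Hence $\zeta\le t$, a contradiction. ∎

*Proof of Theorem 3.1(i)(b).* Let $m=\sup_{t,x}\mathbb E\eta_t(x)$ and $n=\lfloor e^{t/\Lambda}\rfloor$. If $\zeta\le t$, then at some site of $Q$ the prey present at time $t-u$, together with the births and arrivals in $(t-u,t]$, number at least $n^3$. This number has mean at most $m(1+2u)$. Lemma 4.4 and Markov's inequality give
$$\mathbb P(\eta_t(y)>0)\le n^{-d-5}+|Q|\,m(1+2u)\,n^{-3}\le e^{-t/\Lambda}$$
for large $t$. A stationary distribution with bounded densities therefore has no prey. Its predator density then decays at rate $\mu$, so it is zero. ∎

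### 4.3 Squaring of a burst

For an integer $k$, call $(y,k)$ an *$n$-burst* if $Y(y,(k,k+1])\ge n$. Lemma 4.4 places a much larger colony within reach of the predators of a burst. Either that colony has already been eaten, or they eat it.

**Proposition 4.5.** *Let $n$ be a large integer, let $k\ge\Lambda\log n$ be an integer, and let $y\in\mathbb Z^d$. Write $r=r(n)$, $\zeta=\zeta(y,k,n)$ and $z=z(y,k,n)$. Outside an event of probability $3n^{-d-5}$, the following hold.*

- *(a) Every predator birth at $y$ during $(k,k+1]$ occurs after $\zeta$.*
- *(b) If $\zeta\le k+1$ and predators occupy $z$ throughout $[k+r,k+2r]$, then there is an $n^2$-burst $(z,k')$ with $|k'-k|\le2\Lambda\log n$.*
- *(c) If $(y,k)$ is an $n$-burst, then every site of $B(y,r)$ holds at least $\sqrt n$ predators throughout $[k+r,k+2r]$.*

*In particular, an $n$-burst $(y,k)$ then implies an $n^2$-burst $(z,k')$ with $|k'-k|\le2\Lambda\log n$.*

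*Proof.* A prey is at $y$ just before each predator birth there, so (a) follows from Lemma 4.4. Part (c) is Lemma 4.2.

For (b), suppose first that $Y(z,(k-u,\zeta])\ge n^3$. One of at most $u+3$ unit intervals then contains at least $n^3/(u+3)\ge n^2$ births.

Otherwise $\eta_\zeta(z)\ge n^3$. Apply Lemma 4.1 to $n^3$ prey at $z$ at each time $\zeta+i\le k+2r$ at which that many are present. The exceptional events have total probability $O(e^{-c_1n^3}\log n)$. Outside them, each step either produces $c_1n^3$ predators at $z$, or ends with at least $n^3$ prey there and contains a moment when $z$ has no predator.

One of the intervals $[\zeta+i,\zeta+i+1]$ lies in $[k+r,k+2r]$. Hence that step or an earlier one produces $c_1n^3$ predators. It overlaps two integer intervals, and $c_1n^3/2\ge n^2$. The last assertion follows because $z\in Q\subseteq B(y,r)$. ∎

### 4.4 Entrance step and proof of Theorem 3.1(i)(a)

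We first iterate Proposition 4.5. Set $\varepsilon=1/(8\Lambda)$ and $v=\rho\varepsilon/2$. For a large integer $T$, let $n_i=T^{2^i}$, and let $I$ be the first index with $\log n_I\ge\varepsilon T$. Then $I\ge1$ and $\log n_I<2\varepsilon T$. Let $\mathcal E_T$ be the event that:

1. no potential prey leaves $B(0,vT)$ by time $3T$;
2. the conclusions of Proposition 4.5 hold for all $|y|\le T$, $k\in[T/2,3T/2]$ and $n\in\{n_0,\dots,n_I\}$;
3. for every integer $m\in[1,3T]$, every potential line has a mark of level at most $\lambda e^{\varepsilon T/2}$ in $[m-1,m]$.

Since $\Gamma v\ge7$, (4.2) shows that item 1 fails with probability $O(e^{-T})$. Item 2 fails with probability $O(T^{-4}\log T)$. By (4.3), item 3 fails with probability $O\big(T\exp(3T-\lambda e^{\varepsilon T/2})\big)$. Hence almost surely $\mathcal E_T$ holds for all large $T$.

On $\mathcal E_T$, a $T$-burst at time $T$ leads successively to bursts of sizes $n_1,\dots,n_I$. Their sites lie in $B(0,vT)$, because prey were there. Their times stay in $[T/2,3T/2]$, because
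$$\sum_{i<I}2\Lambda\log n_i<2\Lambda\log n_I<T/2.$$
The cloud of the last burst has radius at least $\rho\varepsilon T=2vT$. It thus puts $e^{\varepsilon T/2}$ predators on every site of $B(0,vT)$ during some interval $[m-1,m]$ with $m\le3T$. By items 1 and 3, no prey survives. The same conclusion holds if we start from a $T^2$-burst at a time within $2\Lambda\log T$ of $T$.

It remains to start the iteration. We work on the event of coexistence. For large $T$ there is then no $T$-burst at time $T$, so fewer than $(2T+1)^dT$ predators are born in $(T,T+1]$. By Borel–Cantelli, the $i$th predator born lives at most $(2/\mu)\log i$ for all large $i$. Consequently, for large $m$, every predator born by time $m^2$ is dead at time $m^2+m$. Since the predators survive, one is born in $(m^2,m^2+m]$.

Let $\tau_m$ be the first predator birth time after $m^2$, capped at $m^2+m$. When it is a birth time, let $y$ be the site and let $T$ be the integer with $\tau_m\in(T,T+1]$. Call $m$ *available* if $\tau_m$ is a birth time and $\zeta(y,T,T)\le\tau_m$. This event is in $\mathcal F_{\tau_m}$, and on it $z=z(y,T,T)$ is known at time $\tau_m$. By Proposition 4.5(a), all large $m$ are available on the event of coexistence.

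Let $\mathcal H_m$ be the event that $m$ is available and the newborn is at $z$ at all ages in $[r(T)-1,2r(T)]$. For large $m$ we have $\mathcal H_m\in\mathcal F_{\tau_{m+1}}$. When $m$ is available, (4.4) gives
$$\mathbb P(\mathcal H_m\mid\mathcal F_{\tau_m})\ge T^{-1/4}\ge(2m^2)^{-1/4}.$$
These bounds are not summable. By Lévy's conditional Borel–Cantelli lemma, $\mathcal H_m$ occurs infinitely often almost surely on the event of coexistence. On $\mathcal H_m\cap\mathcal E_T$, Proposition 4.5(b) gives a $T^2$-burst within time $2\Lambda\log T$ of $T$, so the prey die out. Coexistence therefore has probability zero. ∎

## 5. Coexistence for slow predators

The proof has three steps. First, a growing colony keeps the predators at a neighboring site alive forever. Second, a slow predator reaches a typical site only after many prey have been eaten nearby. Exponential tails then force large colonies at all unvisited neighbors of that site. Finally, a contour argument shows that the predators are unlikely to fail along the whole boundary of their range.

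Assume $d\ge2$, $\gamma<\infty$, $D<1$ and $\nu\le1$. Set $c=(1-D)/2$, and let $t_x$ be the first time a predator is at $x$.

### 5.1 A growing colony sustains its neighbors

For neighbors $x,x'$ and $n\in\mathbb N$, let $F(x,x')$ be the event that
$$t_x<\infty=t_{x'},\qquad \eta_t(x')\ge ne^{c(t-t_x)}\ \text{ for all }t\ge t_x,$$
and nevertheless $\xi_t(x)=0$ for some $t>t_x$.

**Lemma 5.1.** *For every $\varepsilon>0$ there is $n$ such that, for all $\nu\le1$, finite initial states, unit vectors $e$ and finite sets $S$,*
$$\mathbb P\Big(\bigcap_{x\in S}F(x,x+e)\Big)\le\varepsilon^{|S|}.$$

*Proof.* The event is empty unless $S$ and $S+e$ are disjoint, so assume that they are. We realize the process with independent data attached to each $x\in S$.

From time $t_x$ on, jumps of prey from $x+e$ to $x$ are driven by a fresh unit Poisson process of points $(s,v)$. At time $t_x+s$, a uniformly chosen prey makes this jump if $v\le j(e)\eta(x+e)$. Each point carries independent exponential variables $E_1,E_2,E_3$ with rates $D$, $\lambda$ and $\mu+\nu$. They give the time until that prey's next jump, the time until its next mark of level at most $\lambda$, and the sojourn at $x$ of the predator replacing it if it is eaten before that jump. The sojourn of the first predator at $x$ is a further independent exponential variable. By lack of memory, the law of the process is unchanged.

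Call $x$ *fed* if this first sojourn exceeds $2\delta$ and, for every $i\ge0$, there is a point with
$$s\in[i\delta,(i+1)\delta),\qquad v\le j(e)ne^{ci\delta},\qquad E_1>\delta>E_2,\qquad E_3>3\delta.$$
These events are independent over $x\in S$. With $p_\delta=e^{-\delta}(1-e^{-\lambda\delta})e^{-3(\mu+1)\delta}$, each fails with probability at most
$$2(\mu+1)\delta+\sum_{i\ge0}\exp\big(-p_\delta\,\delta\, j(e)\,ne^{ci\delta}\big).$$
Choosing first $\delta$ and then $n$ makes this at most $\varepsilon$.

Suppose that $x$ is fed and that the lower bound on $\eta(x+e)$ holds. If predators occupy $x$ from $t_x$ until $t_x+(i+2)\delta$, then the prey brought by the $i$th point is eaten at $x$ between $t_x+i\delta$ and $t_x+(i+2)\delta$. The predator replacing it stays beyond $t_x+(i+3)\delta$. By induction, $x$ is occupied forever, so $F(x,x+e)$ does not occur. ∎

### 5.2 Predators arrive after the prey

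Let $L_t(x)=\int_0^t\eta_s(x)\,ds$. The number $U_t(x)$ of prey born at or arriving at $x$ by time $t$ has compensator
$$\Phi_t(x)=L_t(x)+\sum_wj(x-w)L_t(w).$$
Because $\gamma<\infty$, there is $C_0=C_0(d,\gamma,D)$ such that
$$\Phi_t(x)\le C_0^{|x-y|}\,\Phi_t(y)\qquad\text{for all }x,y,t. \tag{5.1}$$
This is the only use of unbounded jumps.

We use Meyer's time-change theorem [10]: counting processes with continuous compensators and no common jumps are, on an enlarged space, independent unit Poisson processes evaluated at their compensators. Thus $U_t(x)=N_x(\Phi_t(x))$ with i.i.d. Poisson processes $N_x$. Likewise, the number of prey jumps out of $x$ is $N'_x(DL_t(x))$ with i.i.d. $N'_x$. We need no independence between the two families. The variables
$$G_x=\sup_{s\ge0}\max\{N_x(s)-2s,\ (1-\tfrac c2)s-N_x(s)\},\qquad G'_x=\sup_{s\ge0}\{N'_x(Ds)-(D+\tfrac c2)s\}$$
are nonnegative and have exponential tails.

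Each exit of a predator from $x$ is a jump with probability $q=\nu/(\mu+\nu)$ and a death otherwise. We read these outcomes from independent i.i.d. stacks at the sites, as in [2]. Call $x$ *leaky* if, for some $k$, more than $\sqrt q\,k$ of its first $k$ outcomes are jumps. By the maximal inequality for the backward martingale of averages, this has probability at most $\sqrt q$.

For $K\in\mathbb N$, define the weight
$$\omega(x)=\lfloor G_x/K\rfloor+\lfloor G'_x/K\rfloor+\mathbf 1\{x\text{ leaky}\}+\sum_{x'\sim x}\mathbf 1_{F(x,x')},$$
and write $\omega(S)=\sum_{x\in S}\omega(x)$. There are at most $C_d^m$ connected sets of $m$ sites containing the origin, for some constant $C_d$. Fix $\theta$ with $\sum_{m\ge1}(2C_de^{-\theta/20})^m\le1/2$.

The weight is a sum of $2d+3$ families. The first three are each i.i.d., and the others obey Lemma 5.1. By Hölder's inequality, we can fix $K$ and $n$ so that, for all small $\nu$,
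$$\mathbb Ee^{\theta\omega(S)}\le2^{|S|}\qquad\text{for every finite }S. \tag{5.2}$$

We start from the state with one predator at the origin and $n+2K$ prey at each neighbor of the origin. Call $y$ *safe* if every self-avoiding nearest-neighbor path $\pi$ starting at $y$ has $\omega(\pi)<|\pi|/2$, where $|\pi|$ is its number of vertices. Then $\omega$ vanishes at $y$ and at its neighbors.

**Lemma 5.2.** *For small $\nu$ the following holds. If $y$ is safe and has a neighbor $y'$ with $t_y<\infty=t_{y'}$, then predators occupy $y$ at all times after $t_y$.*

*Proof.* No prey is ever eaten at $y'$, and $G_{y'},G'_{y'}<K$. Since $L\le\Phi$,
$$\eta_t(y')\ge Z_t:=\eta_0(y')+c\,\Phi_t(y')-2K.$$
Moreover, $\frac{d}{dt}Z_t\ge c\,\eta_t(y')\ge cZ_t$. If $Z_{t_y}\ge n$, it follows that $\eta_t(y')\ge ne^{c(t-t_y)}$ for all $t\ge t_y$. The lemma then follows because $F(y,y')$ does not occur.

For $y=0$ we have $Z_0=n$. For $y\ne0$, by (5.1) it suffices to prove
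$$\Phi_{t_y}(y)\ge C_0(n+2K)/c. \tag{5.3}$$

Let $m(w)$ be the least number of non-leaky sites on a path from $w$ to $y$, not counting $y$. Put $h(w)=q^{m(w)/2}$. A jump from a leaky site $w\ne y$ does not increase $h$. From any other $w\ne y$, a jump multiplies $h$ by at most $q^{-1/2}$, while at most a fraction $\sqrt q$ of the exits so far are jumps. In both cases, the exits from $w$ make a nonpositive total contribution to $\sum_xh(x)\xi_t(x)$.

Before $t_y$ there are no exits from $y$ and no predator births there. Since $h(y)=1$,
$$1\le h(0)+\sum_{w\ne y}h(w)\,Y(w,(0,t_y]).$$
Safety of $y$ gives $m(w)\ge|w-y|/2$ and $G_w\le K(|w-y|+2)$. Also,
$$Y(w,(0,t])\le\eta_0(w)+U_t(w)\le n+2K+2\Phi_t(w)+G_w.$$
Combining these bounds with (5.1), we obtain
$$1\le q^{1/4}+\sum_{w\ne y}q^{|w-y|/4}\Big(n+K(|w-y|+4)+2C_0^{|w-y|}\Phi_{t_y}(y)\Big).$$
If (5.3) failed, the right-hand side would be bounded by a deterministic quantity that tends to $0$ with $q$. Hence (5.3) holds for small $\nu$. ∎

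### 5.3 Contour estimate and proof of Theorem 3.1(ii)

Suppose that the predators die out, so that they visit a finite set of sites. Intersect this set with the plane $\mathbb Z^2\times\{0\}^{d-2}$, and let $V$ be the component of the origin. Let $\partial$ consist of the sites of $V$ adjacent to the infinite component of its complement in the plane. The set $\partial$ is connected when diagonal steps are allowed [13]. It contains points $ae_1$ and $-be_1$ with $a,b\ge0$. By Lemma 5.2, none of its sites is safe.

For each $y\in\partial$, choose a path $\pi_y$ from $y$ with $\omega(\pi_y)\ge|\pi_y|/2$. Go through these paths in order of decreasing length, keeping each one that is disjoint from those already kept. Every $y\in\partial$ is then within distance $2|\pi|-2$ of the starting point of some kept path $\pi$.

Follow $\partial$ from $ae_1$ to $-be_1$, record these kept paths, and erase loops. This gives disjoint paths $\pi_1,\dots,\pi_s$ with starting points $y_1,\dots,y_s$ such that
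$$|ae_1-y_1|\le2|\pi_1|,\qquad |y_i-y_{i+1}|\le2|\pi_i|+2|\pi_{i+1}|,\qquad |y_s+be_1|\le2|\pi_s|.$$
Let $\ell=\sum_i|\pi_i|$. Geodesics joining these points in order have total length at most $4\ell$, so $a\le4\ell$. The paths, the geodesics and the segment from $0$ to $ae_1$ form a connected set $S\ni0$ with
$$|S|\le10\ell,\qquad \omega(S)\ge\ell/2\ge|S|/20.$$
By (5.2), Markov's inequality and the choice of $\theta$, such a set exists with probability at most $1/2$. The predators therefore survive with probability at least $1/2$.

Finally, any finite state containing both species reaches the initial state of Section 5.2 through finitely many transitions of positive rate. The Markov property completes the proof. ∎
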